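\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A one-sided Tingley problem]{A one-sided Tingley problem for trace class operators, von Neumann algebra preduals and Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every non-expansive map with dense range from the unit sphere of an arbitrary Banach space into the unit sphere of an infinite dimensional von Neumann algebra predual is the restriction of a surjective real linear isometry. The same holds when the target is the Hardy space $H^1$, an infinite $\ell_1$-sum, a Bochner space $L_1(\mu,Z)$ with $L_1(\mu)$ infinite dimensional, or the Lipschitz-free space over a metric space which is unbounded or not uniformly discrete. For these spaces, one of the two inequalities assumed in Tingley's problem is therefore superfluous.
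\end{abstract}

\maketitle

\section{Introduction}

Tingley's problem, which goes back to the 1987 paper \cite{Ting}, asks whether every surjective isometry between the unit spheres $S(X)$ and $S(Y)$ of two Banach spaces extends to a real linear isometry. For almost forty years it was studied one class of spaces at a time. F.J. Fern\'andez-Polo, J.J. Garc\'es, A.M. Peralta and I. Villanueva solved it for spaces of trace class operators \cite{FGPV}, and M. Mori for preduals of von Neumann algebras \cite{Mori}. With the second space left arbitrary, it was solved for unital C$^*$-algebras in \cite{MoOz} and for normed planes in \cite{Ban}. A preprint of September 2026 gives a positive answer for all real Banach spaces \cite{OAI}.\smallskip

An isometry neither increases nor decreases distances, and all these results assume both. We study what happens when only the first condition is kept. A map is \emph{non-expansive} if it is $1$-Lipschitz.

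\begin{quote}
(Q) Is every non-expansive surjection $f:S(X)\to S(Y)$ the restriction of a real linear isometry?
\end{quote}

A positive answer to (Q) for a pair of spaces contains the solution to Tingley's problem for that pair. It is not a consequence of \cite{OAI}: the map $f$ is not assumed to be injective, and $X$ is not known beforehand to be isomorphic to $Y$. When $X=Y$ and $f$ is bijective, asking whether $f$ is an isometry is the problem of \emph{plasticity} of the unit sphere. It is studied for $\ell_1$, $\ell_\infty$, $c$ and Hilbert spaces in \cite{Spheres}, and for $c_0$ in \cite{Zav}. Its older counterpart for unit balls originates in \cite{CKOW}. The closest result to ours is a theorem of K.A. Kurik \cite{Kur}: a non-expansive map between the closed unit \emph{balls} which sends sphere onto sphere is linear. It does not apply to (Q) as it stands, because non-expansive maps with values in spaces such as $L_1$ or the trace class $C_1(H)$ cannot in general be extended to larger domains without increasing their Lipschitz constant.\smallskip

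In this paper we answer (Q) in the affirmative for \emph{every} Banach space $X$, with surjectivity weakened to density of the range, whenever $Y$ is one of the following spaces:
\begin{enumerate}[$(1)$]
\item the predual of an infinite dimensional von Neumann algebra or, more generally, a non-reflexive $L$-embedded subspace of a von Neumann algebra predual (Theorem \ref{t predual});
\item a space with an asymptotic $L$-decomposition (Theorem \ref{t asymptotic}).
\end{enumerate}
The first class contains $C_1(H)$ for infinite dimensional $H$, the duals of infinite dimensional C$^*$-algebras and the Hardy space $H^1$. The second contains $L_1([0,1],Z)$ and $\ell_1(Z)$ for every non-zero Banach space $Z$, and the Lipschitz-free space over every metric space which is unbounded or not uniformly discrete. As far as we know, the result is new already for bijections of the unit sphere of $C_1(\ell_2)$ or of $L_1[0,1]$. We do not settle (Q) for arbitrary targets. For finite dimensional preduals and arbitrary $X$ we only obtain an approximate answer (Corollary \ref{c stability}).\smallskip

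The paper has three further sections. In section \ref{sec:2} we use a net which is asymptotically $L$-orthogonal to $Y$ in order to push the whole unit ball of $X$ out to its unit sphere, where $f$ is defined. This reduces (Q) to Kurik's theorem, provided that the images split into a part in $Y$ and a part that escapes along the net. The splitting is established for class $(2)$ in section \ref{sec:3}. For class $(1)$ it can be obstructed by off-diagonal terms, and section \ref{sec:4} removes them by means of a rigidity property of five-point configurations in a predual. The solution of Tingley's problem is not used in any proof.

\section{Non-expansive maps between unit spheres and $L$-orthogonal nets}\label{sec:2}

Complex Banach spaces will be regarded as real ones, and $\mathcal{B}_X$ denotes the closed unit ball of $X$. The following theorem is the last step in both of our main proofs.

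\begin{theorem}[{\cite[Theorem 1]{Kur}}]\label{t Kurik}
Let $X$ and $Y$ be real Banach spaces, and let $F:\mathcal{B}_X\to\mathcal{B}_Y$ be a non-expansive map with $F(S(X))\subseteq S(Y)\subseteq F(\mathcal{B}_X)$. Then $F$ is the restriction of a surjective linear isometry from $X$ onto $Y$.
\end{theorem}

\begin{corollary}\label{c dense}
The same conclusion holds if $F:\mathcal{B}_X\to\mathcal{B}_Y$ is non-expansive and $F(S(X))$ is a dense subset of $S(Y)$.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Every point in the ball (respectively, the sphere) of the ultrapower $X_{\mathcal U}$ is represented by a sequence in $\mathcal{B}_X$ (respectively, in $S(X)$). Thus $(x_n)\mapsto (F(x_n))$ defines a non-expansive map between the unit balls of $X_{\mathcal U}$ and $Y_{\mathcal U}$. By density it sends $S(X_{\mathcal U})$ onto $S(Y_{\mathcal U})$, so it is the restriction of a linear isometry $T$. Since $T(\mathcal{B}_X)=F(\mathcal{B}_X)\subseteq Y$, the space $T(X)$ is a closed subspace of $Y$. It contains a dense subset of $S(Y)$, and hence $T(X)=Y$.
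\end{proof}

A net $(y_i)$ in $S(Y)$ will be called \emph{$L$-orthogonal} if
$$\lim_i\|y+y_i\|=\|y\|+1\qquad\hbox{for every } y\in Y.$$
Such nets are familiar from the theory of octahedral norms (see \cite{God}). In \cite[Lemma 2.2]{FGPV}, orthogonality of trace class operators is shown to be preserved by surjective isometries because it can be expressed through the distance $2$. Since $2$ is the diameter of the sphere, half of that observation survives for non-expansive maps.

\begin{lemma}\label{l orth}
Let $f:S(X)\to S(Y)$ be non-expansive, and let $(x_i)$ be a net in $S(X)$ such that $(f(x_i))$ is $L$-orthogonal. Then
$$\lim_i\|p+sx_i\|=\|p\|+s\qquad(p\in X,\ s\geq0).$$
\end{lemma}

\begin{proof}
For $a\in S(X)$ we have $2\geq\|a+x_i\|\geq\|f(x_i)-f(-a)\|\to2$. For $r,s\geq 0$ it follows that
$$r+s\geq \|ra+sx_i\|\geq\max\{r,s\}\,\|a+x_i\|-|r-s|\longrightarrow r+s.\qedhere$$
\end{proof}

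For the rest of this section, $f$ and $(x_i)$ are as in Lemma \ref{l orth}. Given $p\in\mathcal{B}_X$, let $\pi_i(p)\in S(X)$ be the normalization of the vector $p+(1-\|p\|)x_i$ (put $\pi_i(p)=x_i$ if that vector vanishes). By the lemma,
$$\eta_i(p):=\big\|\pi_i(p)-p-(1-\|p\|)x_i\big\|\longrightarrow0 .$$
We define
\begin{equation}\label{eq q}
q_i(p):=f(\pi_i(p))\in S(Y)\qquad(p\in\mathcal{B}_X).
\end{equation}
Observe that $q_i(0)=f(x_i)$, and that $q_i(a)=f(a)$ for $a\in S(X)$. Since $f$ is non-expansive,
\begin{equation}\label{eq two points}
\limsup_i\|q_i(p)-q_i(p')\|\leq\|p-p'\|+\big|\|p\|-\|p'\|\big|\qquad(p,p'\in\mathcal{B}_X).
\end{equation}
For the same reason, if $p=ta$ with $a\in S(X)$ and $0<t<1$, then for all indices $i,j$ we have
\begin{equation}\label{eq three}
\begin{aligned}
\|q_i(p)-f(a)\|&\leq2(1-t)+\eta_i(p),\\
\|q_i(p)-f(x_i)\|&\leq2t+\eta_i(p),\\
\|q_i(p)-q_j(p)\|&\leq2(1-t)+\eta_i(p)+\eta_j(p).
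\end{aligned}
\end{equation}

The term $|\|p\|-\|p'\||$ in \eqref{eq two points} is the price paid for moving out to the sphere. Our task will be to find the same term on the left-hand side.

\begin{proposition}\label{p criterion}
Assume that $f$ has dense range. Suppose that there is a map $F:\mathcal{B}_X\to\mathcal{B}_Y$ which extends $f$ and satisfies
\begin{equation}\label{eq split}
\|F(p)-F(p')\|+\big|\|p\|-\|p'\|\big|\leq\limsup_i\|q_i(p)-q_i(p')\|
\end{equation}
for all $p,p'\in\mathcal{B}_X$. Then $f$ is the restriction of a surjective real linear isometry from $X$ onto $Y$.
\end{proposition}

\begin{proof}
By \eqref{eq two points} and \eqref{eq split}, $F$ is non-expansive. Apply Corollary \ref{c dense}.
\end{proof}

\section{Non-expansive maps onto the unit spheres of spaces with an asymptotic $L$-decomposition}\label{sec:3}

We shall say that a Banach space $Y$ has an \emph{asymptotic $L$-decomposition} if there are bounded linear operators $E_n$ on $Y$, non-negative numbers $\varepsilon_n\to0$ and vectors $y_n\in S(Y)$ such that:
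\begin{enumerate}[(L1)]
\item $\|E_nz\|+\|z-E_nz\|\leq(1+\varepsilon_n)\|z\|$ for all $z\in Y$ and $n\in\mathbb N$;
\item $\|E_nz\|\to0$ for every $z\in Y$;
\item $\|y_n-E_ny_n\|\to0$.
\end{enumerate}
The operators $E_n$ need not be projections, and they need not commute. If $(z_n)$ is a bounded sequence and $z\in Y$, then (L1), (L2) and the triangle inequality give
\begin{equation}\label{eq asympt}
\|z_n-z\|=\|E_nz_n\|+\|z_n-E_nz_n-z\|+o(1).
\end{equation}
In particular, the sequence $(y_n)$ is $L$-orthogonal.

\begin{theorem}\label{t asymptotic}
Let $Y$ be a Banach space with an asymptotic $L$-decomposition, and let $X$ be any Banach space. Then every non-expansive map $f:S(X)\to S(Y)$ with dense range is the restriction of a surjective real linear isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof}
Condition (L3) is not affected if we perturb $(y_n)$ by a null sequence. We can therefore assume that $y_n=f(x_n)$ with $x_n\in S(X)$. Define $q_n(p)$ by \eqref{eq q}, and set
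$$v_n(p)=E_nq_n(p),\qquad h_n(p)=q_n(p)-v_n(p).$$
We claim that, for every $p\in\mathcal{B}_X$,
\begin{equation}\label{eq claim}
(h_n(p))\hbox{ converges in norm},\qquad\|v_n(p)\|\to1-\|p\|.
\end{equation}
For $p=0$ this follows from (L3), and for $p\in S(X)$ from (L2). Let $p=ta$ with $a\in S(X)$ and $0<t<1$. Put $y=f(a)$ and omit $p$ from the notation. By \eqref{eq asympt}, (L3) and \eqref{eq three},
\begin{align*}
\|h_n\|+\|v_n\|&=1+o(1),\\
\|h_n-y\|+\|v_n\|&\leq2(1-t)+o(1),\\
\|h_n\|+\|v_n-y_n\|&\leq2t+o(1).
\end{align*}
Since $\|h_n-y\|\geq1-\|h_n\|=\|v_n\|+o(1)$, the second line gives $\limsup\|v_n\|\leq1-t$. Likewise, the third gives $\limsup\|h_n\|\leq t$. Consequently,
\begin{equation}\label{eq norms}
\|h_n\|\to t,\qquad\|v_n\|\to1-t,\qquad\|y-h_n\|\to1-t.
\end{equation}

Now fix $n$ and let $m\to\infty$. By \eqref{eq asympt} with $z=q_n$, we have $\|q_m-q_n\|=\|v_m\|+\|h_m-q_n\|+o(1)$. The last line of \eqref{eq three} then shows that
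\begin{equation}\label{eq qh}
\limsup_m\|q_n-h_m\|\leq1-t+\eta_n.
\end{equation}
Applying (L1) to $h_m$ and to $y-h_m$, and adding, we get
$$\|E_nh_m\|+\|y-E_ny\|\leq(1+\varepsilon_n)\big(\|h_m\|+\|y-h_m\|\big).$$
Hence, by \eqref{eq norms},
\begin{equation}\label{eq Eh}
\limsup_m\|E_nh_m\|\leq\gamma_n:=\varepsilon_n+\|E_ny\|,
\end{equation}
and $\gamma_n\to0$. Finally, (L1) applied to $q_n-h_m$ gives
$$\|v_n\|+\|h_n-h_m\|-2\|E_nh_m\|\leq(1+\varepsilon_n)\|q_n-h_m\|.$$
Combining this with \eqref{eq qh} and \eqref{eq Eh}, we obtain
$$\limsup_m\|h_n-h_m\|\leq(1+\varepsilon_n)(1-t+\eta_n)-\|v_n\|+2\gamma_n .$$
The right-hand side tends to $0$ as $n\to\infty$. Thus $(h_n)$ is a Cauchy sequence, which proves \eqref{eq claim}.\smallskip

Put $F(p)=\lim_nh_n(p)$. Then $F$ maps $\mathcal{B}_X$ into $\mathcal{B}_Y$ and extends $f$. By (L1),
$$\|h_n(p)-h_n(p')\|+\big|\|v_n(p)\|-\|v_n(p')\|\big|\leq(1+\varepsilon_n)\|q_n(p)-q_n(p')\|.$$
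Letting $n\to\infty$ yields \eqref{eq split}, and Proposition \ref{p criterion} completes the proof.
\end{proof}

We recall that the \emph{Lipschitz-free space} $\mathcal F(M)$ over a metric space $(M,d)$ is the completion of the space of finitely supported measures $\mu$ on $M$ with total mass zero, under the norm $\|\mu\|=\sup\{\int g\,d\mu: g\hbox{ is $1$-Lipschitz}\}$. The logarithmic cut-off used below is a standard device in these spaces; compare Kalton's decomposition into annuli in \cite{Kal}.

\begin{corollary}\label{c examples}
The conclusion of Theorem \ref{t asymptotic} holds when $Y$ is one of the following spaces:
\begin{enumerate}[$(a)$]
\item an $\ell_1$-sum of infinitely many non-zero Banach spaces;
\item $L_1(\mu,Z)$, where $Z\neq\{0\}$ is any Banach space and $L_1(\mu)$ is infinite dimensional;
\item $\mathcal F(M)$, where $M$ is unbounded or not uniformly discrete.
\end{enumerate}
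\end{corollary}

\begin{proof}
We exhibit an asymptotic $L$-decomposition in each case. In $(a)$, take the projections onto a sequence of distinct summands. In $(b)$, multiply by the characteristic functions of a sequence of disjoint sets of finite positive measure. In both cases, $y_n$ is any unit vector in the range of $E_n$.\smallskip

For $(c)$, fix $z\in M$ and $0<r<R$, and put $\varepsilon=1/\log(R/r)$. Let $\theta(x)$ equal $1$ if $d(x,z)\leq r$, equal $0$ if $d(x,z)\geq R$, and equal $\varepsilon\log(R/d(x,z))$ otherwise. Suppose $g_1,g_2$ are $1$-Lipschitz and vanish at $z$. If $d(x,z)\geq d(x',z)>0$, then
$$|\theta(x)-\theta(x')|\,|g_1(x')-g_2(x')|\leq2\varepsilon\, d(x',z)\log\frac{d(x,z)}{d(x',z)}\leq2\varepsilon\, d(x,x').$$
It follows that $\theta g_1+(1-\theta)g_2$ is $(1+2\varepsilon)$-Lipschitz. Define $E$ on finitely supported measures by $E(\delta_x-\delta_z)=\theta(x)(\delta_x-\delta_z)$. Choosing $g_1$ and $g_2$ to norm $E\mu$ and $\mu-E\mu$, we get
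$$\|E\mu\|+\|\mu-E\mu\|=\int\big(\theta g_1+(1-\theta)g_2\big)\,d\mu\leq(1+2\varepsilon)\|\mu\|.$$
Thus $E=E_{z,r,R}$ extends to $\mathcal F(M)$ with the same estimate.\smallskip

If $M$ is not uniformly discrete, choose points with $0<r_n=d(z_n,z_n')<1$ and $r_n\to0$. Put $E_n=E_{z_n,r_n,\sqrt{r_n}}$ and $y_n=(\delta_{z_n'}-\delta_{z_n})/r_n$. Then $E_ny_n=y_n$, and $\|E_n(\delta_x-\delta_{x'})\|\leq2\sqrt{r_n}$ for all $x,x'$.

If $M$ is unbounded, fix $z$ and choose points with $1<R_n=d(z_n,z)\to\infty$. Put $E_n=I-E_{z,\sqrt{R_n},R_n}$ and $y_n=(\delta_{z_n}-\delta_z)/R_n$. Again $E_ny_n=y_n$, and $E_n(\delta_x-\delta_{x'})=0$ for all large $n$.

In both cases (L1) and (L3) hold, and (L2) follows by density because the operators $E_n$ are uniformly bounded.
\end{proof}

\section{Non-expansive maps onto the unit spheres of von Neumann algebra preduals}\label{sec:4}

Let $N$ be a von Neumann algebra. Its predual $N_*$ is an $N$-bimodule under $\langle a\varphi b,x\rangle=\langle\varphi,bxa\rangle$. We write $s(\rho)$ for the support projection of a positive $\rho\in N_*$. The following standard facts can be found in \cite[\S III.4]{Tak}.
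\begin{itemize}
\item Each $\varphi\in N_*$ has a unique polar decomposition $\varphi=u|\varphi|$, where $|\varphi|\geq0$ and $u^*u=s(|\varphi|)$. Moreover, $u^*\varphi=|\varphi|$ and $\langle\varphi,u^*\rangle=\|\varphi\|$.
\item If $e$ is a projection and $\|e\varphi\|=\|\varphi\|$, then $e\varphi=\varphi$.
\end{itemize}
We also recall that $\varphi\geq0$ if and only if $\langle\varphi,1\rangle=\|\varphi\|$. For orthogonal projections $e,e'$, testing $\varphi$ on the sum of a contraction in $eNe$ and a contraction in $e'Ne'$ gives
\begin{equation}\label{eq pinch}
\|\varphi\|\geq\|e\varphi e\|+\|e'\varphi e'\|.
\end{equation}

We write $\psi\preceq\varphi$ when $\|\psi\|+\|\varphi-\psi\|=\|\varphi\|$. The next two lemmas are well known, and we include their short proofs.

\begin{lemma}\label{l piece}
Let $\varphi=u|\varphi|$ and $\psi\preceq\varphi$. Then $\psi=u\rho$ for some $\rho$ with $0\leq\rho\leq|\varphi|$, and $\psi=(u\,s(\rho))\rho$ is the polar decomposition of $\psi$.
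\end{lemma}

\begin{proof}
Evaluating $\varphi=\psi+(\varphi-\psi)$ at $u^*$ shows that $\langle\psi,u^*\rangle=\|\psi\|$ and $\langle\varphi-\psi,u^*\rangle=\|\varphi-\psi\|$. Hence $\rho=u^*\psi$ and $|\varphi|-\rho=u^*(\varphi-\psi)$ are positive, and $\|\rho\|=\|\psi\|$. Since $\|uu^*\psi\|\geq\|u^*\psi\|=\|\psi\|$, we have $\psi=uu^*\psi=u\rho$. The last assertion holds because $s(\rho)\leq u^*u$.
\end{proof}

\begin{lemma}\label{l supports}
Let $\varphi=u|\varphi|$ and $\psi=v|\psi|$ satisfy $\|\varphi\pm\psi\|=\|\varphi\|+\|\psi\|$. Then $uv^*=0$ and $u^*v=0$.
\end{lemma}

\begin{proof}
Let $w$ be the partial isometry in the polar decomposition of $\varphi+\psi$. By Lemma \ref{l piece}, $u=we$ and $v=we'$ for some projections $e,e'\leq w^*w$. Thus $uv^*=wee'w^*=(uu^*)(vv^*)$. Replacing $\psi$ with $-\psi$ gives $-uv^*=(uu^*)(vv^*)$. Both sides therefore vanish, and the lemma follows.
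\end{proof}

We now come to the key geometric fact. It involves no hypothesis on the dimension or the type of $N$. Compressions to diagonal blocks are used in a similar spirit in the proof of \cite[Proposition 3.5]{FGPV}.

\begin{proposition}\label{p five}
Let $0<t<1$, and let $y_0,y_1,y_2,q_1,q_2\in S(N_*)$. Suppose that $\|y_j\pm y_k\|=2$ whenever $j\neq k$, and that
$$\|q_j-y_0\|\leq2(1-t),\quad\|q_j-y_j\|\leq2t\quad(j=1,2),\qquad\|q_1-q_2\|\leq2(1-t).$$
Then $\|y_0+y_1-q_1\|=1$.
\end{proposition}

\begin{proof}
Write $y_k=u_k|y_k|$ and $e_k=u_k^*u_k$. By Lemma \ref{l supports}, the projections $e_0,e_1,e_2$ are mutually orthogonal and $u=u_0+u_1+u_2$ is a partial isometry. Moreover, for $j=1,2$, the polar decomposition of $y_0-y_j$ is $(u_0-u_j)(|y_0|+|y_j|)$.

Since $\|y_0-y_j\|=2$, the hypotheses force $\|q_j-y_j\|=2t$ and $q_j-y_j\preceq y_0-y_j$. Lemma \ref{l piece} gives
$$q_j=y_j+(u_0-u_j)\rho_j,\qquad0\leq\rho_j\leq|y_0|+|y_j|,\qquad\|\rho_j\|=2t.$$
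The map $\varphi\mapsto u^*\varphi$ is a linear isometry on $uu^*N_*$, and this space contains our five functionals. We can therefore assume that each $y_k$ is positive and that $u_k=e_k$. Put
$$h_j=e_0\rho_je_0,\qquad c_j=e_0\rho_je_j,\qquad v_j=y_j-e_j\rho_je_j .$$
Then $0\leq h_j\leq y_0$ and $0\leq v_j\leq y_j$, and
\begin{equation}\label{eq blocks}
q_j=h_j+c_j-c_j^*+v_j,\qquad\|v_j\|=1-2t+\|h_j\|.
\end{equation}

We apply \eqref{eq pinch} to $q_1-q_2$ with the projections $e_0+e_1$ and $e_2$. This gives
$$2(1-t)\geq\|q_1-h_2\|+\|v_2\|=\|q_1-h_2\|+\|h_2\|+1-2t.$$
Hence $\|q_1-h_2\|+\|h_2\|\leq1$, that is, $h_2\preceq q_1$.\smallskip

Write $q_1=w|q_1|$ and $g=s(h_2)\leq e_0$. As $h_2$ is positive, Lemma \ref{l piece} and the uniqueness of the polar decomposition show that $h_2\leq|q_1|$ and $wg=g$. Since $w$ is a contraction, we also have $w^*g=g$, and so $gw=g$. Consequently,
$$\|h_1\|\geq\langle h_1,g\rangle=\langle q_1,g\rangle=\langle|q_1|,gw\rangle=\langle|q_1|,g\rangle\geq\|h_2\|.$$
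The hypotheses are symmetric in the indices $1$ and $2$, so $\|h_2\|\geq\|h_1\|$ as well. All the inequalities in the last display are thus equalities. In particular,
$$\langle\rho_1,e_0-g\rangle=\langle h_1,e_0-g\rangle=0.$$
By the Cauchy--Schwarz inequality, multiplying $\rho_1$ on either side by $e_0-g$ gives zero. Therefore $h_1=gh_1g$ and $c_1=gc_1e_1$, and \eqref{eq blocks} yields
$$gq_1g=h_1,\qquad(1-g)q_1(1-g)=v_1.$$
Since $w^*$ commutes with $g$, we conclude that
$$1=\langle q_1,w^*\rangle=\langle h_1+v_1,w^*\rangle\leq\|h_1\|+\|v_1\|=\langle q_1,1\rangle\leq 1 .$$
Thus $q_1$ is positive. In particular it is hermitian, so its skew-hermitian part $c_1-c_1^*$ vanishes. Hence $q_1=h_1+v_1\leq y_0+y_1$, and $\|y_0+y_1-q_1\|=\langle y_0+y_1-q_1,1\rangle=1$.
\end{proof}

\begin{remark}
The second point $q_2$ is essential. In $C_1(\mathbb C^2)$ consider
$$y_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad y_1=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad q_1=\frac14\begin{pmatrix}1&\sqrt3\\-\sqrt3&1\end{pmatrix}.$$
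Then $\|q_1\|_1=\|q_1-y_0\|_1=\|q_1-y_1\|_1=1$, whereas $\|y_0+y_1-q_1\|_1=\sqrt3$.
\end{remark}

A Banach space $Y$ is \emph{$L$-embedded} if $Y^{**}=Y\oplus_1Y_s$ for some closed subspace $Y_s$. Every von Neumann algebra predual is $L$-embedded, by Takesaki's decomposition into normal and singular functionals \cite[Theorem III.2.14]{Tak}, and it is reflexive only when it is finite dimensional. Further non-reflexive $L$-embedded subspaces of $L_1$-spaces include the Hardy space $H^1$ and the Bergman space $A^1$ of the disc (see \cite[Chapter IV]{HWW}). We can now prove our main result.

\begin{theorem}\label{t predual}
Let $Y$ be a non-reflexive $L$-embedded Banach space which is real linearly isometric to a subspace of the predual of a von Neumann algebra. In particular, $Y$ may be the predual of any infinite dimensional von Neumann algebra. Let $X$ be any Banach space. Then every non-expansive map $f:S(X)\to S(Y)$ with dense range is the restriction of a surjective real linear isometry from $X$ onto $Y$.
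\end{theorem}

\begin{proof}
Choose $\xi\in Y_s$ with $\|\xi\|=1$. Since $Y$ is infinite dimensional, Goldstine's theorem shows that $S(Y)$, and hence $f(S(X))$, is weak$^*$ dense in $\mathcal{B}_{Y^{**}}$. Take a net $(x_i)_{i\in I}$ in $S(X)$ with $f(x_i)\to\xi$ in the weak$^*$ topology. We have $\|y+\xi\|=\|y\|+1$ for $y\in Y$, and the norm is weak$^*$ lower semicontinuous. Hence $(f(x_i))$ is $L$-orthogonal.

Define $q_i(p)$ by \eqref{eq q}. Let $\mathcal U$ be an ultrafilter on $I$ containing all the tails, and write
$$q(p):=w^*\hbox{-}\lim_{i,\mathcal U}q_i(p)=F(p)+\sigma(p),\qquad F(p)\in Y,\quad\sigma(p)\in Y_s .$$
Then $F$ maps $\mathcal{B}_X$ into $\mathcal{B}_Y$ and extends $f$. By weak$^*$ lower semicontinuity,
$$\|F(p)-F(p')\|+\|\sigma(p)-\sigma(p')\|\leq\limsup_i\|q_i(p)-q_i(p')\|.$$
In view of Proposition \ref{p criterion}, it suffices to prove that
\begin{equation}\label{eq sigma}
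\|\sigma(p)\|=1-\|p\|\qquad(p\in\mathcal{B}_X).
\end{equation}
This is clear when $p=0$ or $\|p\|=1$. Let $p=ta$ with $a\in S(X)$ and $0<t<1$, and put $y=f(a)$.\smallskip

We first show that no mass is lost in the weak$^*$ limit. If $M$ is a von Neumann algebra, the formula $\langle(\varphi_i),(a_i)\rangle=\lim_{i,\mathcal U}\langle\varphi_i,a_i\rangle$ embeds $(M_*)_{\mathcal U}$ isometrically into the dual of the C$^*$-algebra $\ell_\infty(I,M)$. That dual is itself a von Neumann algebra predual. Applying this twice, we see that the iterated ultrapower $(Y_{\mathcal U})_{\mathcal U}$ is real linearly isometric to a subspace of some predual $N_*$.

The elements of $(Y_{\mathcal U})_{\mathcal U}$ are represented by bounded families $(z_{ij})$ in $Y$, with norm $\lim_{i,\mathcal U}\lim_{j,\mathcal U}\|z_{ij}\|$. Consider
$$\mathbf y_0=(y),\quad \mathbf y_1=(f(x_j)),\quad \mathbf y_2=(f(x_i)),\quad \mathbf q_1=(q_j(p)),\quad \mathbf q_2=(q_i(p)).$$
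By $L$-orthogonality, $\|\mathbf y_k\pm \mathbf y_l\|=2$ for $k\neq l$. The remaining hypotheses of Proposition \ref{p five} follow from \eqref{eq three}. That proposition gives
$$\lim_{j,\mathcal U}\|y+f(x_j)-q_j(p)\|=1,$$
and hence $\|y+\xi-q(p)\|\leq1$. Since $\|y+\xi\|=2$, it follows that $\|q(p)\|\geq1$. As $q(p)\in\mathcal{B}_{Y^{**}}$, we obtain
\begin{equation}\label{eq no loss}
\|F(p)\|+\|\sigma(p)\|=1 .
\end{equation}

Next, we take weak$^*$ limits in the first two lines of \eqref{eq three} and use \eqref{eq no loss}:
\begin{align*}
2(1-t)&\geq\|F(p)-y\|+\|\sigma(p)\|\geq1-\|F(p)\|+\|\sigma(p)\|=2\|\sigma(p)\|,\\
2t&\geq\|F(p)\|+\|\sigma(p)-\xi\|\geq\|F(p)\|+1-\|\sigma(p)\|=2\|F(p)\|.
\end{align*}
Together with \eqref{eq no loss}, these inequalities give $\|\sigma(p)\|=1-t$. This proves \eqref{eq sigma} and the theorem.
\end{proof}

Theorem \ref{t predual} is specific to spheres. Every separable Banach space $Y$ is a metric quotient of $\ell_1$, so $\mathcal{B}_{\ell_1}$ admits a non-expansive map with dense range into $\mathcal{B}_Y$. By contrast, $S(\ell_1)$ admits no non-expansive map with dense range into $S(C_1(\ell_2))$ or $S(L_1[0,1])$.\smallskip

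For self-maps no restriction on the dimension is needed.

\begin{corollary}\label{c plastic}
For every von Neumann algebra $M$, each non-expansive surjection of $S(M_*)$ onto itself is an isometry. In particular, the unit spheres of $C_1(H)$ and $L_1[0,1]$ are plastic.
\end{corollary}

\begin{proof}
If $M$ is infinite dimensional, apply Theorem \ref{t predual}. Otherwise $S(M_*)$ is compact, and every non-expansive surjection of a compact metric space onto itself is an isometry \cite{FH}.
\end{proof}

Our last result shows that the rigidity is stable, uniformly in the algebra and in the domain. It also applies to the spaces $C_1(\mathbb C^n)$ for large $n$.

\begin{corollary}\label{c stability}
For every $\varepsilon>0$ there are $\delta>0$ and $n\in\mathbb N$ with the following property. Let $M$ be a von Neumann algebra of (finite or infinite) dimension at least $n$, and let $X$ be a Banach space. Suppose that $f:S(X)\to S(M_*)$ satisfies
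$$\|f(a)-f(b)\|\leq\|a-b\|+\delta\qquad(a,b\in S(X)),$$
and that every point of $S(M_*)$ lies within $\delta$ of the range of $f$. Then
$$\Big|\,\|\alpha f(a)+\beta f(b)+\gamma f(c)\|-\|\alpha a+\beta b+\gamma c\|\,\Big|\leq\varepsilon$$
for all $a,b,c\in S(X)$ and $\alpha,\beta,\gamma\in[-1,1]$.
\end{corollary}

\begin{proof}
Suppose not. Then, for some $\varepsilon>0$ and each $n$, there is a counterexample $f_n:S(X_n)\to S((M_n)_*)$ with $\delta=1/n$ and $\dim M_n\geq n$. Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The maps $f_n$ induce a non-expansive surjection $f$ from the unit sphere of the ultraproduct $(X_n)_{\mathcal U}$ onto that of $((M_n)_*)_{\mathcal U}$. The latter space is infinite dimensional, and it is the predual of a von Neumann algebra \cite{Groh} (see also \cite{Ray}). By Theorem \ref{t predual}, $f$ is the restriction of a real linear isometry. However, the points and scalars which violate the conclusion for each $f_n$ define, in the ultraproduct, points and scalars for which the displayed difference is at least $\varepsilon$. This is impossible.
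\end{proof}

\end{document}
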